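\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A short proof of the Rivoal--Zudilin theorem\\ on odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short elementary proof that at least two of $\zeta(5)$, $\zeta(7)$, \ldots, $\zeta(69)$ are irrational. A termwise inequality shows that the linear forms we use are positive, so their asymptotic behavior is not needed. The only result quoted is Hanson's bound $\textup{lcm}\{1,\ldots,n\}<3^n$, and all constants can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ap\'ery~\cite{ap} established the irrationality of $\zeta(3)$, Ball and Rivoal~\cite{br} that of infinitely many odd zeta values, and Zudilin~\cite{zud1} that of at least one of $\zeta(5)$, $\zeta(7)$, $\zeta(9)$, $\zeta(11)$. In 2018, Zudilin~\cite{zud2} found that a chosen zeta value can be removed from a linear form by summing the same rational function over the integers and over the half-integers. This elimination technique was extended to other denominators by Sprang~\cite{sprang}, by Fischler, Sprang and Zudilin~\cite{fsz}, and by Lai and Yu~\cite{laiyu}. One of its first applications was the following result of Rivoal and Zudilin~\cite{rz}, of which this note gives a simpler proof.

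\begin{theo}\label{theo:1}
At least two of the numbers $\zeta(5)$, $\zeta(7)$, \ldots, $\zeta(69)$ are irrational.
\end{theo}

As in \cite{rz}, it is convenient to restate the theorem.

\begin{theo}\label{theo:2}
For every $m\in\{5,7,\ldots,69\}$, there is an index $j\in\{5,7,\ldots,69\}$, different from $m$, for which $\zeta(j)$ is irrational.
\end{theo}

The two statements are equivalent, since a subset of $\{5,7,\ldots,69\}$ has at least two elements exactly when it is contained in no singleton $\{m\}$.

Here is how the earlier proofs proceed. The one in \cite{rz} sums the second derivative of a rational function, converts the series into complex integrals and applies the saddle point method. It also has to extract from the coefficients a product of primes $\Phi_n$, whose size is given by the prime number theorem. The construction of \cite{fsz} needs only real asymptotics, but it gives $77$ in place of $69$, or $73$ with a factor $\Phi_n$ (see the end of \S4 there). Lai and Zhou~\cite{laizhou} reach $35$ with real asymptotics, a factor $\Phi_n$ and a computer calculation. Finally, Fauzan~\cite{fauzan} recently proved with Hankel determinants that $\zeta(5)$ is irrational, and Davidson~\cite{davidson} obtains two irrational numbers among $\zeta(5),\ldots,\zeta(21)$ from determinant estimates and computer certificates. The results of \cite{laizhou, davidson} are stronger than Theorem~\ref{theo:1}, and we do not improve on them.

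Our construction is borrowed from these works. The rational function is a slight variant of those in \cite{laiyu, laizhou}, and its arithmetic is treated as in \cite{zud2, sprang, fsz}. It yields three series $S_{1,n}$, $S_{2,n}$, $S_{3,n}$ with non-negative terms, and a combination $\alpha S_{1,n}-\beta S_{2,n}+\gamma S_{3,n}$ from which $\zeta(3)$ and $\zeta(m)$ are absent. What changes is the analysis. In \cite{zud2, sprang, fsz, laiyu, laizhou}, such a combination is shown to be non-zero by locating the dominant terms of each series with Stirling's formula and computing the limits of the quotients of the series. We observe that $\alpha>4\beta$, so that the rough inequality $S_{2,n}\le 4S_{1,n}$ is enough. This inequality holds for every $n$, and follows by comparing each term with its two neighbors. All that remains is an upper bound, which comes from the binomial series.

The proof therefore uses no saddle point or Laplace method, no Stirling formula, no factor $\Phi_n$ and no machine computation. It does not use the prime number theorem either. In its place we quote the elementary inequality of Hanson~\cite{hanson},
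\begin{equation}\label{eq:hanson}
d_n:=\textup{lcm}\{1,2,\ldots,n\}<3^n \qquad (n\ge1),
\end{equation}
a substitution already suggested for another result in \cite[\S4]{zud2}.

The three series are defined in \S\ref{sec:not} and written as linear forms in odd zeta values in~\S\ref{sec:forms}. The inequality $S_{2,n}\le 4S_{1,n}$ is proved in \S\ref{sec:comp} and the upper bound in \S\ref{sec:bound}. Theorem~\ref{theo:2} is deduced in \S\ref{sec:proof}.

\section{Notations}\label{sec:not}

Throughout, $n\ge1$ is an integer and $(x)_M:=x(x+1)\cdots(x+M-1)$. We set
$$
P(v):=\big(v+\tfrac13\big)_{5n}\big(v+\tfrac12\big)_{5n}\big(v+\tfrac23\big)_{5n}(v+1)_{5n-1},
\qquad
G(t):=\frac{n!}{(t)_{n+1}},
$$
and
\begin{align}
R(t)&:=\frac n3\cdot\frac{108^{5n}}{n!^{20}}\,P(t-2n)\,G(t)^{70}\label{eq:R1}\\
&\phantom{:}=\frac{4^{5n}(t-2n+\frac12)_{5n}}{n!^5}\cdot\frac{(3t-6n+1)_{15n-1}}{n!^{14}\,(n-1)!}\cdot G(t)^{70}.\label{eq:R2}
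\end{align}
The $20n-1$ zeros of $P(t-2n)$ are simple. They are the elements of $\frac12\mathbb Z\cup\frac13\mathbb Z$ in the open interval $(-3n,2n)$, and this set is invariant under $t\mapsto-n-t$. Since $20n-1$ is odd and $G(-n-t)=\pm G(t)$, we have
\begin{equation}\label{eq:sym}
R(-n-t)=-R(t).
\end{equation}
Moreover $R(t)=\mathcal O(t^{-2})$ at infinity, so $R$ is the sum of its principal parts:
\begin{equation}\label{eq:pf}
R(t)=\sum_{k=0}^nH_k(t),\qquad H_k(t):=\sum_{j=1}^{70}\frac{p_{j,k}}{(t+k)^j},\qquad p_{j,k}\in\mathbb Q.
\end{equation}

For $b\in\{1,2,3\}$, let
$$
S_{b,n}:=\sum_{\nu=1}^\infty R\Big(\frac\nu b\Big)=\sum_{\nu=0}^\infty R\Big(2n+\frac\nu b\Big).
$$
The two sums agree because of the zeros of $R$ in $(0,2n)$. All terms of the second sum are positive.

\section{Construction of three linear forms in odd zeta values}\label{sec:forms}

The arguments of this section are known, and are given in full to keep the note self-contained. The use of \eqref{eq:sym} goes back to \cite{br}. The two halves of the proof of $(ii)$ follow \cite[Lemma~1]{zud2} and Sprang's argument as presented in \cite[Lemma~2]{fsz}.

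\begin{prop}\label{prop:1}
$(i)$ For $b\in\{1,2,3\}$, we have
$$
S_{b,n}=r_{b,n}+\sum_{\substack{j=3\\ j\ \textup{odd}}}^{69}q_{j,n}\,b^j\zeta(j),
$$
where $r_{b,n}$ and the $q_{j,n}$ are rational, and the $q_{j,n}$ do not depend on $b$.

\medskip
$(ii)$ The numbers $d_n^{70}q_{j,n}$ and $d_n^{70}r_{b,n}$ are integers.
\end{prop}

\begin{proof}
$(i)$ Put $q_{j,n}:=\sum_{k=0}^np_{j,k}$. Then $q_{1,n}=\lim_{t\to\infty}tR(t)=0$. By \eqref{eq:sym} and the uniqueness of \eqref{eq:pf}, we have $p_{j,n-k}=(-1)^{j+1}p_{j,k}$, so $q_{j,n}=0$ for even $j$. As $N\to\infty$,
$$
\sum_{\nu=1}^N\frac1{(\nu/b+k)^j}=b^j\sum_{\nu=1}^N\frac1{\nu^j}-\sum_{\nu=1}^{bk}\frac1{(\nu/b)^j}+o(1).
$$
Multiplying by $p_{j,k}$, summing over $j$ and $k$ and letting $N\to\infty$, we obtain $(i)$ with
\begin{equation}\label{eq:r}
r_{b,n}:=-\sum_{k=1}^n\sum_{\nu=1}^{bk}H_k\Big(\frac\nu b-k\Big).
\end{equation}

$(ii)$ Cut the two Pochhammer symbols in \eqref{eq:R2} into blocks of consecutive factors. This writes $R$ as a product of $70$ functions $Q(t)G(t)$, where the polynomial $Q(t)$ is of the form
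$$
\frac{4^n(t+a+\frac12)_n}{n!},\qquad \frac{(3t+a)_n}{n!},\qquad \frac{(3t+a)_{n-1}}{(n-1)!}\qquad\text{or}\qquad 1
\qquad(a\in\mathbb Z),
$$
respectively $5$, $14$, $1$ and $50$ times. Each $Q$ takes integer values at integers $t$. Indeed, the first expression is the coefficient of $z^n$ in the $(2t+2a+1)$-th power of $(1-4z)^{-1/2}\in1+z\mathbb Z[[z]]$, and the next two are binomial coefficients. As $\deg Q\le n$, we have
$$
Q(t)G(t)=\sum_{\ell=0}^n\frac{c_\ell}{t+\ell},\qquad c_\ell=(-1)^\ell\binom n\ell Q(-\ell)\in\mathbb Z.
$$
Fix $k\in\{0,\ldots,n\}$ and substitute $t=-k+d_nz$. With $e_\ell:=d_n/(\ell-k)\in\mathbb Z$ for $\ell\ne k$, we get
$$
(t+k)Q(t)G(t)=c_k+\sum_{\ell\ne k}\frac{c_\ell e_\ell z}{1+e_\ell z}\in\mathbb Z[[z]].
$$
Hence $(t+k)^{70}R(t)\in\mathbb Z[[z]]$. Reading off the coefficient of $z^{70-j}$ gives
\begin{equation}\label{eq:p}
d_n^{70-j}p_{j,k}\in\mathbb Z,
\end{equation}
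and in particular $d_n^{70}q_{j,n}\in\mathbb Z$.

It remains to prove that $d_n^{70}H_k(x)\in\mathbb Z$ for each term $H_k(x)$ of \eqref{eq:r}, where $x=\nu/b-k$. By \eqref{eq:p}, whenever $x+\ell\ne0$, the number
$$
d_n^{70}H_\ell(x)=\sum_{j=1}^{70}d_n^{70-j}p_{j,\ell}\Big(\frac{d_n}{x+\ell}\Big)^j
$$
is a polynomial in $d_n/(x+\ell)$ with integer coefficients. If $x$ is an integer, then $x+k\in\{1,\ldots,n\}$ divides $d_n$ and we are done. Otherwise $x\in(-n,0)$ is a zero of $R$, so that $\sum_{\ell=0}^nd_n^{70}H_\ell(x)=0$. Let $p$ be a prime. At most one $\ell\in\{0,\ldots,n\}$ satisfies $\textup{ord}_p(x+\ell)>\textup{ord}_p(d_n)$, because the difference of two distinct indices divides $d_n$. Thus all terms of this vanishing sum, with at most one exception, are $p$-integral, and therefore all of them are. As $p$ is arbitrary, $d_n^{70}H_k(x)\in\mathbb Z$.
\end{proof}

\section{Comparison of $S_{1,n}$ and $S_{2,n}$}\label{sec:comp}

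\begin{prop}\label{prop:2}
For every $n\ge1$, we have $S_{2,n}\le4S_{1,n}$.
\end{prop}

\begin{proof}
For real $x>0$ and any integer $M\ge1$, the inequality $1+u\le e^u$ and a telescoping sum give
$$
1\le\frac{(x+\frac12)_M^2}{(x)_M(x+1)_M}
=\prod_{i=0}^{M-1}\bigg(1+\frac14\Big(\frac1{x+i}-\frac1{x+i+1}\Big)\bigg)\le e^{1/(4x)}.
$$
Let $t\ge2n$. In \eqref{eq:R1}, apply the lower bound to the denominator $(t)_{n+1}$ of $G(t)$. Apply the upper bound to the four Pochhammer symbols of $P(t-2n)$, for which $x\ge\frac13,\frac12,\frac23,1$ respectively. We find
$$
\frac{R(t+\frac12)^2}{R(t)R(t+1)}\le e^{(3+2+3/2+1)/4}<e^2<9.
$$
Hence $R(t+\frac12)\le3\sqrt{R(t)R(t+1)}\le\frac32\big(R(t)+R(t+1)\big)$. Summing over the integers $t\ge2n$, we obtain $S_{2,n}-S_{1,n}\le3S_{1,n}$.
\end{proof}

\section{Upper bound for $S_{3,n}$}\label{sec:bound}

\begin{prop}\label{prop:3}
We have $3^{70n}S_{3,n}\to0$ as $n\to\infty$.
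\end{prop}

\begin{proof}
Let $v\ge0$ be real and put $y:=1+v/(3n)$. We bound the factors $G(2n+v)$ and $P(v)$ of $R(2n+v)$ in terms of $y$.

Since $x^2(1-x)\le4/27$ on $[0,1]$, we have $G(2n)=\int_0^1x^{2n-1}(1-x)^n\,dx\le(4/27)^{n-1}$. Therefore
\begin{equation}\label{eq:G}
G(2n+v)=G(2n)\prod_{k=2n}^{3n}\Big(1+\frac vk\Big)^{-1}\le\Big(\frac4{27}\Big)^{n-1}y^{-n-1}.
\end{equation}

For $0<w<1$, keeping a single term of the binomial series gives
$$
\frac{(v+1)_{5n}}{(5n)!}\,w^{5n}\le(1-w)^{-v-1}.
$$
Choose $w:=19/(20y)$. By Bernoulli's inequality, $(1-w)^y\ge1-wy=\frac1{20}>e^{-3}$. Moreover $v/y=3n(1-1/y)\le3n\log y$. Hence $(1-w)^{-v-1}\le e^{3(v+1)/y}\le e^3y^{9n}$. The multinomial coefficient $(5n)!/n!^5$ is at most $5^{5n}$, so
\begin{equation}\label{eq:P}
\frac{P(v)}{n!^{20}}\le\bigg(\frac{(v+1)_{5n}}{n!^5}\bigg)^4
\le\Big(5^{5n}w^{-5n}e^3y^{9n}\Big)^4=e^{12}\Big(\frac{100}{19}\Big)^{20n}y^{56n}.
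\end{equation}

Now $108\,(100/19)^4<108\cdot768=288^2$. Inserting \eqref{eq:G} and \eqref{eq:P} into \eqref{eq:R1} and using $y\ge1$, we obtain
$$
R(2n+v)\le Cn\,288^{10n}\Big(\frac4{27}\Big)^{70n}y^{-70}
$$
with an absolute constant $C$. We sum over $v=\nu/3$, $\nu\ge0$. Comparison with an integral gives $\sum_{\nu\ge0}(1+\frac\nu{9n})^{-70}\le1+\frac{9n}{69}\le2n$, whence
\begin{equation}\label{eq:S3}
S_{3,n}\le2Cn^2\,288^{10n}\Big(\frac4{27}\Big)^{70n}.
\end{equation}
Finally $(3/2)^7=2187/128>17$, so $(9/4)^7>289$ and
$$
3^{70n}S_{3,n}\le2Cn^2\Big(\frac{288}{289}\Big)^{10n}\longrightarrow0.
$$
\end{proof}

\section{Proof of Theorem \ref{theo:2}}\label{sec:proof}

Fix $m\in\{5,7,\ldots,69\}$ and define the integers
$$
\alpha:=8\cdot3^m-27\cdot2^m,\qquad\beta:=3^m-27>0,\qquad\gamma:=2^m-8>0.
$$
They satisfy $\alpha-2^j\beta+3^j\gamma=0$ for $j=3$ and for $j=m$. By Proposition~\ref{prop:1},
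$$
L_n:=d_n^{70}\big(\alpha S_{1,n}-\beta S_{2,n}+\gamma S_{3,n}\big)\in\mathbb Z+\sum_{\substack{j=5,\ j\ne m\\ j\ \textup{odd}}}^{69}\mathbb Z\,\zeta(j).
$$
Since $(3/2)^m\ge243/32>27/4$, we have $\alpha>4\cdot3^m>4\beta$. Proposition~\ref{prop:2} then shows that $L_n>0$ for every $n$. On the other hand $S_{1,n}\le S_{3,n}$, because the terms of the first series occur in the second. By \eqref{eq:hanson} and Proposition~\ref{prop:3},
$$
0<L_n\le(\alpha+\gamma)\,3^{70n}S_{3,n}\longrightarrow0.
$$
If all the $\zeta(j)$ with $j\in\{5,7,\ldots,69\}\setminus\{m\}$ were rational, with common denominator $D\ge1$, then the $DL_n$ would be positive integers tending to $0$. This is impossible, and Theorems~\ref{theo:2} and~\ref{theo:1} follow. \qed

\begin{rem}
Propositions~\ref{prop:1} and \ref{prop:2} and the bound \eqref{eq:S3} hold, with the same proofs, when $70$ and $69$ are replaced by $64$ and $63$. One has $10\log288<57<64\big(\log\frac{27}4-1\big)$. So if \eqref{eq:hanson} is replaced by the prime number theorem, $d_n=e^{n+o(n)}$, the same argument gives two irrational numbers among $\zeta(5)$, $\zeta(7)$, \ldots, $\zeta(63)$.
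\end{rem}

\def\refname{Bibliography}
\bigskip
\noindent 2020 \emph{Mathematics Subject Classification}. 11J72, 11M06, 33C20.

\end{document}
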